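\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\range}{range}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of Projection-Cost Preservation\\ for $k$-Means Clustering and Low Rank Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen, Elder, Musco, Musco, and Persu proved that a random projection of a data matrix to $O(k/\epsilon^2)$ columns preserves the cost of every rank $k$ projection, and hence of every $k$-means clustering, up to a factor $1\pm\epsilon$. Their proof and its later simplifications cut the matrix into a head and a tail and estimate the resulting head, tail, and cross terms separately.

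We give a proof with no such decomposition. It has two steps of a few lines each. The first, which rests on $XX^\top$ and $X^\top X$ having the same eigenvalues, bounds the error for all projections by the norm and trace of one matrix. The second controls that norm and trace together by averaging over low dimensional subspaces. The only probabilistic input is the ordinary subspace embedding bound in dimension $4k$. We recover the theorem for all of its dense and sparse sketching families, with the same dependence on $k$, $\epsilon$, and the failure probability. The same lemmas give the guarantees for feature selection and non-oblivious projection.
\end{abstract}

\section{Introduction}

Many algorithms for clustering and principal component analysis become faster if the data matrix $A\in\R^{n\times d}$ is first replaced by a narrow sketch $\tilde A$. Both problems minimize $\norm{A-PA}_F^2$ over some set of rank $k$ orthogonal projections $P$. A sketch that preserves this cost for all such $P$ can therefore stand in for $A$, whichever algorithm is run afterwards.

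Building on \cite{BZD10,FSS13}, Cohen, Elder, Musco, Musco, and Persu \cite{CEM15} showed that standard sketches have this property. Their central result \cite[Theorem 12]{CEM15} is that $\tilde A=AR^\top$ works for a data-oblivious random matrix $R$, with $O((k+\log(1/\delta))/\epsilon^2)$ rows in the dense case. This paper gives a simpler proof of that theorem.

\subsection{Big Picture}

The proof in \cite{CEM15} writes $A$ as a low rank head plus a tail. It identifies four admissible kinds of error, realizes them through an auxiliary block matrix, and then invokes the stable rank matrix multiplication theorem of Cohen, Nelson, and Woodruff \cite{CNW16}. A variant avoids that theorem, at the price of $O(k\log(1/\delta)/\epsilon^2)$ dense rows \cite[Section 7.1]{CEM15}.

The simplest later treatments we know are those of Chowdhury, Yang, and Drineas \cite{CYD19} and of Musco and Musco \cite{MM20}. Theorem 2 of \cite{MM20} asks for four properties of the sketch: a subspace embedding, two approximate matrix products, and preservation of a Frobenius norm. It uses them in three separate claims, for the head, tail, and cross terms. Closest to our first step is the route through ridge spectral approximation, due to Cohen, Musco, and Musco \cite{CMM17} and presented as Theorem 9 of \cite{MM20}. It has the same three claims, and its cross term needs a further argument with a test vector for each head singular direction.

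We keep the ridge normalization of \cite{CMM17} and drop the decomposition. If $H$ is the normalized error of the sketch, Lemma \ref{lem:det} says that
\[
\text{relative error in the cost of any rank $k$ projection}\ \le\ 2\norm{H}_2+\frac{|\tr H|}{k}.
\]
To our knowledge this inequality and its proof are new. Lemma \ref{lem:rand} then bounds both terms by one random variable, the distortion of the sketch averaged over subspaces of dimension at most $4k$. This lemma is a streamlined form of an argument in \cite{CNW16}, and we prove it in full. No theorem on stable rank, approximate matrix products, or Frobenius norm preservation is assumed in the proof of the main result.

\subsection{Results}

Theorem \ref{thm:main} is the main result. Its proof consists of \eqref{eq:B} and Lemmas \ref{lem:det} and \ref{lem:rand}. The later sections are independent consequences and complements, which cover the other $(1+\epsilon)$ constructions of \cite{CEM15}; see Table \ref{tab}.

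\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Technique} & \textbf{Columns} & \textbf{In \cite{CEM15}} & \textbf{Here}\\
\hline
Random projection (dense) & $O((k+\log(1/\delta))/\epsilon^2)$ & Thm 12 & Thm \ref{thm:main}\\
Random projection (sparse) & as in Fact \ref{fact:families}, $r=4k$ & Thm 12 & Thm \ref{thm:main}\\
Column sampling & $O(k\log(k/\delta)/\epsilon^2)$ & Thm 14 & Thm \ref{thm:sample}\\
Deterministic selection & $O(k/\epsilon^2)$ & Thm 15 & Thm \ref{thm:bss}\\
Non-oblivious projection & $O(k/\epsilon+\log(1/\delta))$ & Thm 16 & Thm \ref{thm:nonobl}\\
Exact or approximate SVD & $\lceil k/\epsilon\rceil$ & Thms 7, 8 & Thm \ref{thm:svd}\\
\hline
\end{tabular}
\caption{Sketches with error $O(\epsilon)$ and failure probability at most $\delta$.}
\label{tab}
\end{table}

The SVD results already had short proofs, which we only condense. For deterministic selection we prove a polynomial running time, and do not rederive the faster implementation in \cite{CEM15}. We do not treat that paper's separate $(9+\epsilon)$ bound for $k$-means in $O(\log k/\epsilon^2)$ dimensions. Makarychev, Makarychev, and Razenshteyn \cite{MMR19} have since obtained a factor $1+\epsilon$ in $O(\log(k/\epsilon)/\epsilon^2)$ dimensions.

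\subsection{Road Map}
\begin{description}
\item[Section \ref{sec:prelim}] Notation and the subspace embedding bounds that we quote.
\item[Section \ref{sec:pcp}] The guarantee and its use in clustering.
\item[Section \ref{sec:suff}] First step: from projection costs to a norm and a trace.
\item[Section \ref{sec:rp}] Second step and the main theorem.
\item[Sections \ref{sec:select} and \ref{sec:rowproj}] The remaining constructions.
\end{description}

\section{Preliminaries}\label{sec:prelim}

\subsection{Linear Algebra}

Throughout, $k\ge1$ is an integer, $0<\epsilon<1$, and $0<\delta<1/2$. All projections are orthogonal. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $A\in\R^{n\times d}$, padded with zeros, and put $T_j=\sum_{i>j}\sigma_i^2$. By the Eckart--Young theorem, $T_j$ is the least squared Frobenius distance from $A$ to a matrix of rank at most $j$.

The letter $P$ always denotes an $n\times n$ projection of rank at most $k$, and $Y=I-P$. Its \emph{cost} is $\norm{YA}_F^2$, which is at least $T_k$.

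For a symmetric matrix $F$, the nuclear norm $\norm{F}_*$ is the sum of the absolute values of its eigenvalues. Evaluating a trace in an eigenbasis of $F$ gives $|\tr(FH)|\le\norm{F}_*\norm{H}_2$. For positive semidefinite $M$, we write $M^{+/2}$ for the square root of its pseudoinverse.

\subsection{Subspace Embeddings}

Given $R\in\R^{m\times d}$, set $\Delta=R^\top R-I$. The \emph{distortion} of $R$ on a subspace $L\subseteq\R^d$ is $\norm{\Delta}_L=\norm{U^\top\Delta U}_2$, where the columns of $U$ are an orthonormal basis of $L$. Thus
\[
|x^\top\Delta y|\le\norm{\Delta}_L\norm{x}_2\norm{y}_2\qquad\text{for }x,y\in L.
\]
We use the subspace embedding property in its moment form, as in \cite{CNW16}.

\begin{definition}
A random matrix $R$ is an \emph{$(\epsilon,\delta,r)$-embedding} if, for some $p\ge2$, every fixed subspace $L$ of dimension at most $r$ satisfies $\E\norm{\Delta}_L^p\le\epsilon^p\delta$.
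\end{definition}

The three families in \cite[Theorem 12]{CEM15} have this property by their standard analyses.

\begin{fact}\label{fact:families}
Each of the following is an $(\epsilon,\delta,r)$-embedding.
\begin{enumerate}
\item \emph{Dense signs.} There are $m=O((r+\log(1/\delta))/\epsilon^2)$ rows, and the entries are uniform in $\{\pm1/\sqrt m\}$ and independent, or only $O(\log(r/\delta))$-wise independent.
\item \emph{One nonzero per column.} There are $m\ge(r^2+r)/(\epsilon^2\delta)$ rows, and each column has one uniform sign in a uniform position. The signs and the positions come from two independent $4$-wise independent hash functions.
\item \emph{OSNAP}, with the parameters of \cite{NN13} or \cite{Coh16}. For example, one can take $m=O(r\log^8(r/\delta)/\epsilon^2)$ with $O(\log^3(r/\delta)/\epsilon)$ nonzeros per column and $O(\log(r/\delta))$-wise independent hashing. With independent columns, one can take $m=O(r\log(r/\delta)/\epsilon^2)$ with $O(\log(r/\delta)/\epsilon)$ nonzeros per column.
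\end{enumerate}
\end{fact}

\noindent\emph{Sources.}
For independent signs, integrating the usual net bound \cite[Theorem 4.6.1]{Ver18} gives
\[
(\E\norm{\Delta}_L^p)^{1/p}\le C\Big(\sqrt{(r+p)/m}+(r+p)/m\Big)
\]
for all $p\ge1$, with $C$ absolute. Let $p$ be the least even integer that is at least $\ln(r/\delta)$, and choose $m$ so that the right side is at most $\epsilon/e$. Then $\E\tr\big((U^\top\Delta U)^p\big)\le r(\epsilon/e)^p\le\epsilon^p\delta$. This trace dominates $\norm{\Delta}_L^p$ and has degree $2p$ in the entries of $R$, so $2p$-wise independence suffices.

For the second family, $\E\norm{U^\top\Delta U}_F^2\le(r^2+r)/m$ \cite[proof of Theorem 3]{NN13}. For the third, the embedding theorems of \cite{NN13} are proved by bounding $\E\tr\big((U^\top\Delta U)^p\big)$ for even $p$; see the proof of their Theorem 9. The moment form of \cite{Coh16} is recorded in \cite[Section 2.1]{CNW16}.

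\section{Projection-Cost Preserving Sketches}\label{sec:pcp}

\begin{definition}[\cite{FSS13,CEM15}]
A matrix $\tilde A$ is a \emph{rank $k$ projection-cost preserving sketch} of $A$ with error $\epsilon$ if there is a number $c\ge0$ such that, for every $P$,
\[
(1-\epsilon)\norm{YA}_F^2\le\norm{Y\tilde A}_F^2+c\le(1+\epsilon)\norm{YA}_F^2 .
\]
The error is \emph{one-sided} if the factor $1-\epsilon$ can be replaced by $1$.
\end{definition}

Suppose that $P^*$ has least cost for $A$ in some set of projections, and that $\tilde P$ is within a factor $\gamma\ge1$ of the least cost for $\tilde A$ in that set. Then
\[
(1-\epsilon)\norm{A-\tilde PA}_F^2\le\gamma\big(\norm{\tilde A-P^*\tilde A}_F^2+c\big)\le\gamma(1+\epsilon)\norm{A-P^*A}_F^2 .
\]
Allowing all projections gives low rank approximation. Allowing those that replace each row by the mean of its cluster, for a partition of the rows into $k$ clusters, gives $k$-means.

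\section{A Sufficient Condition}\label{sec:suff}

\subsection{Our Approach}

Following \cite{CMM17}, define
\[
\lambda=T_k/k,\qquad M=AA^\top+\lambda I,\qquad B=M^{+/2}A .
\]
The nonzero squared singular values of $B$ are $\sigma_i^2/(\sigma_i^2+\lambda)$. Each is at most $1$. Those with $i>k$ sum to at most $T_k/\lambda=k$, and there are none if $\lambda=0$. Hence
\begin{equation}\label{eq:B}
A=M^{1/2}B,\qquad \norm{B}_2\le1,\qquad\norm{B}_F^2\le2k .
\end{equation}

We measure the error of the sketch $AR^\top$ by the symmetric matrix $H=B\Delta B^\top$. The change in the cost of $P$ is the inner product of $H$ with $M^{1/2}YM^{1/2}$. The trace of the latter matrix exceeds the cost by about $n\lambda$, which is far too much for a direct estimate. The point is that subtracting $\lambda I$, which does not depend on $P$, leaves a matrix whose nuclear norm is at most twice the cost.

\subsection{Reduction to a Norm and a Trace}

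\begin{lemma}\label{lem:det}
For every matrix $R\in\R^{m\times d}$ and every $P$,
\[
\Big|\norm{YAR^\top}_F^2-\norm{YA}_F^2\Big|\le\Big(2\norm{H}_2+\frac{|\tr H|}{k}\Big)\norm{YA}_F^2 .
\]
\end{lemma}

\begin{proof}
Put $X=M^{1/2}Y$ and $F=XX^\top-\lambda I$. Since $A=M^{1/2}B$,
\[
\norm{YAR^\top}_F^2-\norm{YA}_F^2=\tr(YA\Delta A^\top Y)=\tr(X^\top HX)=\tr(FH)+\lambda\tr H .
\]
As $X$ is square, $F$ has the same eigenvalues as
\[
X^\top X-\lambda I=YMY-\lambda I=YAA^\top Y-\lambda P .
\]
So $\norm{F}_*\le\norm{YA}_F^2+k\lambda$. Now use $|\tr(FH)|\le\norm{F}_*\norm{H}_2$ and $k\lambda=T_k\le\norm{YA}_F^2$.
\end{proof}

\section{Random Projection}\label{sec:rp}

It remains to bound $\norm{H}_2$ and $\tr H$. Although $B$ may have large rank, $B^\top B$ is an average of projections of small rank.

\begin{lemma}\label{lem:rand}
Let $B$ be any matrix with $d$ columns such that $\norm{B}_2\le1$ and $\norm{B}_F^2\le s$, where $s$ is an integer. If $R$ is an $(\epsilon,\delta,2s)$-embedding, then with probability at least $1-\delta$ the matrix $H=B\Delta B^\top$ satisfies $\norm{H}_2\le\epsilon$ and $|\tr H|\le s\epsilon$.
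\end{lemma}

\begin{proof}
The vector of eigenvalues of $K=B^\top B$ lies in the polytope $\{x\in[0,1]^d:\sum_ix_i\le s\}$, whose vertices are $0/1$ vectors. Writing it as a convex combination of vertices gives $K=\E\,\Pi$ for a random projection $\Pi$ of rank at most $s$. Let $\Pi'$ be an independent copy, with both independent of $R$. The subspace $L=\range\Pi+\range\Pi'$ has dimension at most $2s$.

Fix $R$, take expectations over $\Pi$ and $\Pi'$ only, and put $\rho=(\E\norm{\Delta}_L^2)^{1/2}$. Then
\[
|\tr H|=|\E\tr(\Pi\Delta)|\le s\,\E\norm{\Delta}_L\le s\rho .
\]
For any $w\in\R^d$ we have $B^\top Bw=\E\,\Pi w$ and $\E\norm{\Pi w}_2^2=\norm{Bw}_2^2$. By independence and Cauchy--Schwarz,
\[
|(Bw)^\top H(Bw)|=\big|\E\,(\Pi w)^\top\Delta(\Pi'w)\big|\le\E\big[\norm{\Delta}_L\norm{\Pi w}_2\norm{\Pi'w}_2\big]\le\rho\norm{Bw}_2^2 .
\]
Since $H$ is symmetric and its range lies in that of $B$, this gives $\norm{H}_2\le\rho$.

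Finally, Jensen's inequality gives $\E_R\,\rho^p\le\E_L\E_R\norm{\Delta}_L^p\le\epsilon^p\delta$. By Markov's inequality, $\rho\le\epsilon$ with probability at least $1-\delta$.
\end{proof}

Up to constants, the norm bound is a case of \cite[Theorem 1]{CNW16}, and the idea of averaging squared distortions over pairs of low rank pieces comes from there. That proof uses blocks of sorted singular vectors. The classical description of averages of projections (see \cite{OW92}) replaces the block estimates and yields the trace bound on the same event.

\begin{theorem}[Main theorem]\label{thm:main}
Let $R$ be an $(\epsilon,\delta,4k)$-embedding, for instance from any of the three families in Fact \ref{fact:families} with $r=4k$. For every $A\in\R^{n\times d}$, with probability at least $1-\delta$, all projections $P$ of rank at most $k$ satisfy
\[
(1-4\epsilon)\norm{A-PA}_F^2\le\norm{AR^\top-PAR^\top}_F^2\le(1+4\epsilon)\norm{A-PA}_F^2 .
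\]
That is, $AR^\top$ is a rank $k$ projection-cost preserving sketch with error $4\epsilon$ and $c=0$.
\end{theorem}

\begin{proof}
By \eqref{eq:B}, Lemma \ref{lem:rand} applies with $s=2k$. Insert $\norm{H}_2\le\epsilon$ and $|\tr H|\le2k\epsilon$ into Lemma \ref{lem:det}.
\end{proof}

\section{Feature Selection}\label{sec:select}

Lemma \ref{lem:det} is deterministic, so it also applies when $R$ depends on $A$. The two algorithms below follow \cite{CEM15}. In each case we only need to check that
\begin{equation}\label{eq:goal}
\norm{H}_2\le\epsilon\qquad\text{and}\qquad|\tr H|\le2k\epsilon .
\end{equation}
Let $b_i=Be_i$ denote the columns of $B$.

\subsection{Column Sampling}

We use the matrix Bernstein inequality of \cite[Theorem 4]{HKZ11}, in the following form. Let $W_1,\dots,W_m$ be independent copies of a symmetric random matrix $W$ with $\E W=0$, $\norm{W}_2\le v$, $\norm{\E W^2}_2\le v$, and $\tr\E W^2\le v\kappa$. For $t\ge3$, with probability at least $1-2\kappa e^{-t/2}$,
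\begin{equation}\label{eq:bern}
\Big\|\frac1m\sum_jW_j\Big\|_2\le\sqrt{\frac{2vt}{m}}+\frac{vt}{3m}.
\end{equation}

\begin{theorem}\label{thm:sample}
Suppose we are given $Z\in\R^{d\times k}$ with orthonormal columns and $\norm{A-AZZ^\top}_F^2\le2T_k$. In time $O((\nnz(A)+kd)\log(d/\delta))$ we can compute sampling probabilities with the following property. With probability at least $1-\delta$, a reweighted sample of $m=O(k\log(k/\delta)/\epsilon^2)$ columns of $A$ is a rank $k$ projection-cost preserving sketch with error $4\epsilon$ and $c=0$.
\end{theorem}

\begin{proof}
Let $N=A-AZZ^\top$. If $N=0$, omit all terms involving $N$ or $\nu_i$ below. Otherwise $\lambda\ge\norm{N}_F^2/(2k)>0$. From $b_i=BZZ^\top e_i+M^{+/2}Ne_i$ we get
\[
\norm{b_i}_2^2\le2\norm{Z^\top e_i}_2^2+4k\norm{Ne_i}_2^2/\norm{N}_F^2 .
\]
Take a normalized random sign matrix $G$ with $O(\log(d/\delta))$ rows. We can compute $GN=GA-(GAZ)Z^\top$ in the stated time. By the Johnson--Lindenstrauss lemma \cite{Ach03}, with probability at least $1-\delta/2$ every $\nu_i=\norm{GNe_i}_2^2$ is within a factor $1\pm\frac12$ of $\norm{Ne_i}_2^2$. On this event the numbers
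\[
\tau_i=2\norm{Z^\top e_i}_2^2+12k\,\nu_i\Big/\sum_j\nu_j
\]
satisfy $\tau_i\ge\norm{b_i}_2^2$ and $\sum_i\tau_i\le14k$.

Let each row of $R$ independently equal $e_i^\top/\sqrt{mq_i}$ with probability $q_i=\tau_i/\sum_j\tau_j$. Then $H$ is the mean of $m$ independent copies of $W=xx^\top-BB^\top$, where $x=b_i/\sqrt{q_i}$ with probability $q_i$. We have $\E\,xx^\top=BB^\top$ and $\norm{x}_2^2\le14k$, so $\E W^2\preceq14k\,BB^\top$. Thus \eqref{eq:bern} applies with $v=14k$ and $\kappa=2k$. Since $\tr W=\norm{x}_2^2-\E\norm{x}_2^2$, Hoeffding's inequality bounds the probability of $|\tr H|>2k\epsilon$ by $2e^{-2m\epsilon^2/49}$. Taking $t=O(\log(k/\delta))$ and the stated $m$ gives \eqref{eq:goal} except with further probability $\delta/2$.
\end{proof}

\subsection{Deterministic Selection}

Here, as in \cite{CEM15}, we rely on the extension in \cite{CNW16} of the sparsification theorem of \cite{BSS12}. For any matrix $X$ and $0<\eta<1/2$, it finds in deterministic polynomial time a diagonal $R$ with $O(k/\eta^2)$ nonzero entries such that $\norm{X\Delta X^\top}_2\le\eta(\norm{X}_2^2+\norm{X}_F^2/k)$.

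\begin{theorem}\label{thm:bss}
A deterministic polynomial time algorithm finds $O(k/\epsilon^2)$ reweighted columns of $A$ that form a rank $k$ projection-cost preserving sketch with error $4\epsilon$ and $c=0$.
\end{theorem}

\begin{proof}
Form $X$ by appending to $B$ the row with entries $\norm{b_i}_2/\sqrt{2k}$, a device from \cite{CEM15}. Then $\norm{X}_2^2\le2$ and $\norm{X}_F^2\le3k$, so $\eta=\epsilon/5$ gives $\norm{X\Delta X^\top}_2\le\epsilon$. The upper left block of $X\Delta X^\top$ is $H$. Because $\Delta$ is diagonal, the last diagonal entry is $\tr H/(2k)$. This proves \eqref{eq:goal}.
\end{proof}

\section{Non-Oblivious Projection and the SVD}\label{sec:rowproj}

Let $Z$ have $d$ rows and orthonormal columns, and put $N=A-AZZ^\top$. Two applications of the Pythagorean theorem give
\begin{equation}\label{eq:pyth}
\norm{YAZ}_F^2+\norm{N}_F^2=\norm{YA}_F^2+\norm{PN}_F^2 .
\end{equation}
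So $AZ$ has one-sided error $\epsilon$, with $c=\norm{N}_F^2$, as soon as $\norm{PN}_F^2\le\epsilon T_k$ for every $P$.

\subsection{Non-Oblivious Random Projection}

The next proof replaces the spectral norm analysis in Appendix C of \cite{CEM15}. The step from a ridge bound to a small residual is familiar from \cite{CMM17,MM17}.

\begin{theorem}\label{thm:nonobl}
Let $k'=\lceil k/\epsilon\rceil$, let $R\in\R^{m\times n}$ be a $(1/2,\delta,4k')$-embedding, and let the columns of $Z$ be an orthonormal basis for the row span of $RA$. With probability at least $1-\delta$, $AZ$ is a rank $k$ projection-cost preserving sketch with one-sided error $\epsilon$.
\end{theorem}

\begin{proof}
Form $\lambda',M',B',H'$ as in Section \ref{sec:suff}, from $A^\top$ and $k'$ in place of $A$ and $k$. Then $\lambda'=T_{k'}/k'\le\epsilon T_k/k$. By Lemma \ref{lem:rand}, $\norm{H'}_2\le1/2$ with probability at least $1-\delta$. On this event, every $x$ with $RAx=0$ satisfies
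\[
\norm{Ax}_2^2=-x^\top A^\top\Delta Ax\le\tfrac12x^\top M'x=\tfrac12\norm{Ax}_2^2+\tfrac12\lambda'\norm{x}_2^2 .
\]
These $x$ make up the range of $I-ZZ^\top$. Hence $\norm{N}_2^2\le\lambda'$ and $\norm{PN}_F^2\le k\lambda'\le\epsilon T_k$.
\end{proof}

\subsection{Exact and Approximate SVD}

For completeness we include the argument of \cite{CEM15} for SVD sketches. The exact SVD is the case $\epsilon'=0$.

\begin{theorem}\label{thm:svd}
Let $m=\lceil k/\epsilon\rceil$, and let $Z\in\R^{d\times m}$ have orthonormal columns with $\norm{N}_F^2\le(1+\epsilon')T_m$. Then $AZ$ is a rank $k$ projection-cost preserving sketch with one-sided error $\epsilon+\epsilon'$.
\end{theorem}

\begin{proof}
The matrix $A-YN=AZZ^\top+PN$ has rank at most $m+k$, so $\norm{YN}_F^2\ge T_{m+k}$. Therefore
\[
\norm{PN}_F^2=\norm{N}_F^2-\norm{YN}_F^2\le\epsilon'T_m+\sum_{i=m+1}^{m+k}\sigma_i^2\le\Big(\epsilon'+\frac km\Big)T_k .
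\]
The last step holds because the sum consists of the $k$ smallest of the $m$ numbers $\sigma_{k+1}^2,\dots,\sigma_{k+m}^2$. Now apply \eqref{eq:pyth}.
\end{proof}

\section{Open Questions}

Our argument treats all rank $k$ projections alike, so it cannot go below $k$ dimensions. The logarithmic bound of \cite{MMR19} uses the combinatorial structure of clusterings. It would be interesting to have a proof of that bound as short as the one above.

\begin{thebibliography}{CEM+15}

\bibitem[Ach03]{Ach03} D. Achlioptas. Database-friendly random projections: Johnson--Lindenstrauss with binary coins. \emph{J. Comput. Syst. Sci.}, 66(4), 2003.

\bibitem[BSS12]{BSS12} J. Batson, D. Spielman, and N. Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.}, 41(6), 2012.

\bibitem[BZD10]{BZD10} C. Boutsidis, A. Zouzias, and P. Drineas. Random projections for $k$-means clustering. In \emph{NIPS}, 2010.

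\bibitem[CEM+15]{CEM15} M. B. Cohen, S. Elder, C. Musco, C. Musco, and M. Persu. Dimensionality reduction for $k$-means clustering and low rank approximation. In \emph{STOC}, 2015. Numbering follows arXiv:1410.6801.

\bibitem[CMM17]{CMM17} M. B. Cohen, C. Musco, and C. Musco. Input sparsity time low-rank approximation via ridge leverage score sampling. In \emph{SODA}, 2017. arXiv:1511.07263.

\bibitem[CNW16]{CNW16} M. B. Cohen, J. Nelson, and D. P. Woodruff. Optimal approximate matrix product in terms of stable rank. In \emph{ICALP}, 2016. Numbering follows arXiv:1507.02268.

\bibitem[Coh16]{Coh16} M. B. Cohen. Nearly tight oblivious subspace embeddings by trace inequalities. In \emph{SODA}, 2016.

\bibitem[CYD19]{CYD19} A. Chowdhury, J. Yang, and P. Drineas. Structural conditions for projection-cost preservation via randomized matrix multiplication. \emph{Linear Algebra Appl.}, 573:144--165, 2019.

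\bibitem[FSS13]{FSS13} D. Feldman, M. Schmidt, and C. Sohler. Turning big data into tiny data: Constant-size coresets for $k$-means, PCA and projective clustering. In \emph{SODA}, 2013.

\bibitem[HKZ11]{HKZ11} D. Hsu, S. M. Kakade, and T. Zhang. Dimension-free tail inequalities for sums of random matrices. arXiv:1104.1672, 2011.

\bibitem[MM17]{MM17} C. Musco and C. Musco. Recursive sampling for the Nystr\"om method. In \emph{NIPS}, 2017. arXiv:1605.07583.

\bibitem[MM20]{MM20} C. Musco and C. Musco. Projection-cost-preserving sketches: Proof strategies and constructions. arXiv:2004.08434, 2020.

\bibitem[MMR19]{MMR19} K. Makarychev, Y. Makarychev, and I. Razenshteyn. Performance of Johnson--Lindenstrauss transform for $k$-means and $k$-medians clustering. In \emph{STOC}, 2019.

\bibitem[NN13]{NN13} J. Nelson and H. L. Nguyen. OSNAP: Faster numerical linear algebra algorithms via sparser subspace embeddings. In \emph{FOCS}, 2013. Numbering follows arXiv:1211.1002.

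\bibitem[OW92]{OW92} M. L. Overton and R. S. Womersley. On the sum of the largest eigenvalues of a symmetric matrix. \emph{SIAM J. Matrix Anal. Appl.}, 13(1), 1992.

\bibitem[Ver18]{Ver18} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
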